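\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}

\title{\Large\bf The number $4/9$ is the threshold for quadratic slack in $3$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every family $\cF$ of $3$-uniform hypergraphs with Tur\'an density $\pi(\cF)<4/9$ satisfies $\ex(n,\cF)\ge\pi(\cF)n^3/6-o(n^2)$. This fails at $4/9$ and at every density in $[4/9+1/216,1)$. A deficit of order $n^2$ is the room that the Frankl--R\"odl method fills in order to produce non-jumps. Liu and Mubayi observed that finite patterns provide this room only from $4/9$ onwards, and our theorem shows that the same is true of all constructions. It also determines the second-order term of Tur\'an numbers whose leading term is unknown. For example, $\ex(n,K_4^-)=\pi(K_4^-)n^3/6-o(n^2)$. The proof samples from a hypergraph limit along random Latin squares.
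\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{$r$-graph} $H$ is a family of $r$-element subsets of a finite set $V(H)$, and $|H|$ is its number of edges. Let $\cF$ be a possibly infinite family of $r$-graphs, each with at least one edge. The largest size of an $n$-vertex $r$-graph containing no member of $\cF$ is denoted by $\ex(n,\cF)$. Katona, Nemetz and Simonovits~\cite{KNS} showed that $\ex(n,\cF)/\binom nr$ is non-increasing. Its limit $\pi(\cF)$ is the \emph{Tur\'an density} of $\cF$. A number $\alpha\in[0,1)$ is a \emph{jump} for $r$-graphs if some interval $(\alpha,\alpha+c)$ contains no Tur\'an density, and a \emph{non-jump} otherwise.

Erd\H os~\cite{Erdos} showed that all numbers below $r!/r^r$ are jumps, and he conjectured that non-jumps do not exist. Frankl and R\"odl~\cite{FR} found the first ones. For $3$-graphs, the smallest known non-jump was then lowered in a series of papers, including~\cite{FPRT,Shaw}, until Liu and Mubayi~\cite{LM} reached $4/9$. They conjectured that the non-jumps for $3$-graphs are exactly the numbers in $[4/9,1)$. Liu and Pikhurko~\cite{LP} found an interval of non-jumps, and Li and Liu~\cite{LL} proved that every number in $[4/9,1)$ is a Tur\'an density, which gives one half of the conjecture. Between $2/9$ and $4/9$, two intervals of jumps are known from flag algebra computations of Baber and Talbot~\cite{BT}. Much more is known in higher uniformity. Gu showed that $r!/r^r$ is a non-jump for $r\ge5$ (see~\cite{GS}), and Li, Liu and Mubayi showed that all of $[r!/r^r,1)$ consists of non-jumps when $r$ is large (see~\cite{LL2}).

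The case for $4/9$ made in~\cite{LM} rests on the way the Frankl--R\"odl method works. One starts from a construction of density $\alpha$ whose $n$-vertex members fall short of $\alpha n^3/6$ by a quantity of order $n^2$. One then inserts a locally sparse system with order $n^2$ triples. The deficit absorbs the new triples on small vertex sets, but not on the whole vertex set. For a finite pattern, such a deficit comes from an edge type that uses some part twice, and such an edge type already gives density $4/9$.

This argument says nothing about constructions that are not finite patterns. Those may be random, geometric or iterated, and they may have infinitely many kinds of vertices. We show that none of them has such a deficit either. Say that $\alpha\in[0,1)$ has \emph{quadratic slack} if there are a family $\cF$ of $3$-graphs with $\pi(\cF)=\alpha$ and a constant $c>0$ such that
\[
 \ex(n,\cF)\le \alpha\frac{n^3}6-cn^2\qquad\text{for infinitely many }n.
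\]

\begin{theorem}\label{thm:main}
No number in $[0,4/9)$ has quadratic slack. That is, every family $\cF$ of $3$-graphs with $\pi(\cF)<4/9$ satisfies
\begin{equation}\label{eq:main}
 \ex(n,\cF)\ge \pi(\cF)\frac{n^3}6-o(n^2).
\end{equation}
\end{theorem}

The monotonicity from~\cite{KNS} gives $\ex(n,\cF)\ge\pi(\cF)\binom n3$, which is smaller than $\pi(\cF)n^3/6$ by about $\pi(\cF)n^2/2$. Theorem~\ref{thm:main} recovers the whole of this second-order loss.

We prove a more general statement. A $3$-graph is \emph{semibipartite} if its vertex set has a partition $A\cup B$ such that every edge has exactly one vertex in $A$. These are the subgraphs of the $ABB$-constructions of~\cite{LM}.

\begin{theorem}\label{thm:semi}
If some member of $\cF$ is semibipartite, then~\eqref{eq:main} holds.
\end{theorem}

Say that a $3$-graph \emph{covers pairs} if any two of its vertices lie in a common edge. If all members of $\cF$ cover pairs, then taking blow-ups shows that $\ex(n,\cF)\le\pi(\cF)n^3/6$. For such families, Theorem~\ref{thm:semi} therefore determines the coefficient of $n^2$. Let $J_k$ be the $3$-graph on $\{0,1,\dots,k\}$ with edges $\{0,i,j\}$ for $1\le i<j\le k$. Thus $J_3=K_4^-$, whose Tur\'an density is a well-known open problem.

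\begin{corollary}\label{cor:cover}
If all members of $\cF$ cover pairs and one of them is semibipartite, then $\ex(n,\cF)=\pi(\cF)n^3/6-o(n^2)$. In particular, this holds for $K_4^-$ and for every $J_k$ with $k\ge3$.
\end{corollary}

The constant $4/9$ in Theorem~\ref{thm:main} is best possible.

\begin{theorem}\label{thm:sharp}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item Every family $\cF$ with $\pi(\cF)=4/9$ satisfies $\ex(n,\cF)\ge\frac49\cdot\frac{n^3}6-\frac{n^2}9-o(n^2)$, and equality holds for some such family.
\item Every number in $[4/9+1/216,1)$ has quadratic slack.
\end{enumerate}
\end{theorem}

Part~(ii) uses the theorem of Li and Liu quoted above. None of our other results depends on it.

Theorems~\ref{thm:main} and~\ref{thm:sharp} give, for quadratic slack, the dichotomy at $4/9$ that was conjectured in~\cite{LM} for non-jumps, apart from one window of length $1/216$. They do not settle that conjecture itself, and we were unable to decide Erd\H os's question of whether $2/9$ is a jump. What they show is that a non-jump below $4/9$ cannot be built on a construction with a quadratic deficit.

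The idea of the proof is as follows. We pass to a limit of extremal $3$-graphs, in which every vertex and every pair of vertices carries a random label. Sampling $n$ vertices independently gives about $\pi(\cF)\binom n3$ edges. We sample in a dependent way instead. The vertices are placed in small groups, and the labels of the pairs between two groups follow a random Latin square. Two vertices of one group then never look alike from a third vertex. The only triples that are undersampled are those in which two vertices do look alike from the third. If a positive proportion of these were edges, then some vertex links would contain arbitrarily large cliques, and this forces density at least $4/9$.

The sampling scheme borrows the idea of Latin hypercube sampling~\cite{MBC}. The estimate for look-alike vertices is a measurable relative of the known fact that a graph without large cliques can be split into boundedly many sparse parts (compare~\cite{Rodl}).

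We expect that the remaining window contains no exceptions.

\begin{conjecture}\label{conj}
A number $\alpha\in[0,1)$ has quadratic slack if and only if $\alpha\ge4/9$.
\end{conjecture}

Section~\ref{sec:prelim} recalls hypergraph limits and states the sampling lemma. Section~\ref{sec:diag} proves the estimate for look-alike vertices. Section~\ref{sec:main} describes the Latin square sampling and proves Theorems~\ref{thm:main} and~\ref{thm:semi}, and Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}. Section~\ref{sec:remarks} discusses the error term and shows that $4$-graphs behave differently. Two auxiliary proofs are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

A \emph{blow-up} of a $3$-graph $H$ replaces each vertex by a non-empty set, these sets being disjoint, and each edge by all transversal triples of the corresponding three sets. We call $H$ \emph{$\cF$-safe} if all its blow-ups are $\cF$-free. Subgraphs and blow-ups of $\cF$-safe $3$-graphs are $\cF$-safe. Replacing every vertex by $m$ vertices and letting $m\to\infty$ shows that
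\begin{equation}\label{eq:safe}
 |H|\le\pi(\cF)\frac{|V(H)|^3}6\qquad\text{for every $\cF$-safe }H.
\end{equation}
If all members of $\cF$ cover pairs, then every $\cF$-free $3$-graph is $\cF$-safe, since a copy of a member of $\cF$ in a blow-up meets each part at most once. So Corollary~\ref{cor:cover} follows from Theorem~\ref{thm:semi} and~\eqref{eq:safe}.

For $3$-graphs $H$ and $G$, let $t(H,G)$ be the probability that a uniformly random map $V(H)\to V(G)$ sends every edge to an edge.

A \emph{hypergraphon} is a Borel function $W(\xi_1,\xi_2,\xi_3,\xi_{12},\xi_{13},\xi_{23})$ from $[0,1)^6$ to $[0,1]$ that is invariant under permutations of the indices $1,2,3$, where $\xi_{ij}=\xi_{ji}$. A \emph{labelling} of a finite set $V$ is a vector $\xi$ with one coordinate in $[0,1)$ for each element of $V$ and one for each unordered pair of elements. For a triple $ijk$ in $V$, write
\[
 W_{ijk}(\xi)\coloneqq W(\xi_i,\xi_j,\xi_k,\xi_{ij},\xi_{ik},\xi_{jk}),
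 \qquad\text{and let}\qquad
 t(H,W)\coloneqq\int\prod_{ijk\in H}W_{ijk}(\xi)\,d\xi,
\]
where the integral is over all labellings of $V(H)$.

\begin{theorem}[Elek--Szegedy~\cite{ES}; see also~\cite{Zhao}]\label{thm:ES}
For every sequence of $3$-graphs $G_n$ with $|V(G_n)|\to\infty$, there are a subsequence and a hypergraphon $W$ such that, along the subsequence, $t(H,G_n)\to t(H,W)$ for every $3$-graph $H$.
\end{theorem}

If each $G_n$ is an $\cF$-free $3$-graph with $n$ vertices and $\ex(n,\cF)$ edges, then we call such a $W$ an \emph{extremal limit} of $\cF$. Taking $H$ to be a single edge gives $\int W=\pi(\cF)$.

For a labelling $\xi$ of $V$, let $H(\xi)$ be the $3$-graph on $V$ whose edges are the triples with $W_{ijk}(\xi)>0$. The next lemma, proved in the Appendix, is what allows us to choose the labels in a dependent way.

\begin{lemma}\label{lem:sample}
Let $W$ be an extremal limit of $\cF$.
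\begin{enumerate}[label=(\roman*)]
\item If $t(H,W)>0$, then $H$ is $\cF$-safe.
\item If $\xi$ is a random labelling of a finite set, and its law is absolutely continuous with respect to Lebesgue measure, then $H(\xi)$ is almost surely $\cF$-safe.
\end{enumerate}
\end{lemma}

\section{The diagonal estimate}\label{sec:diag}

For $j\ge1$, a \emph{$j$-interval} is one of the $2^j$ intervals $[a2^{-j},(a+1)2^{-j})$ in $[0,1)$. A \emph{$j$-square} is a product of two $j$-intervals.

Let $x,y,u,v$ be independent and uniform in $[0,1)$. Given these, choose $(y',u')$ uniformly in the $j$-square that contains $(y,u)$. Define
\[
 d_j(W)\coloneqq\E\,W(x,y,y',u,u',v).
\]
This is the density of edges among the triples in which the second and third vertices have almost the same label, and also form pairs with the first vertex that have almost the same label. The goal of this section is the following estimate.

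\begin{theorem}\label{thm:diag}
If $t(J_k,W)=0$ for some $k\ge2$, then $d_j(W)\to0$ as $j\to\infty$.
\end{theorem}

\subsection{The link of a vertex}

For points $p=(y,u)$ and $p'=(y',u')$ of $[0,1)^2$, put
\[
 K(x,p,p')\coloneqq\int_0^1W(x,y,y',u,u',v)\,dv.
\]
Let $U(x,p,p')$ be $1$ if $K(x,p,p')>0$, and $0$ otherwise. Both functions are symmetric in $p$ and $p'$, and $K\le U$.

In the integral defining $t(J_k,W)$, the variable $\xi_{i\ell}$ with $1\le i<\ell\le k$ occurs only in the factor of the edge $\{0,i,\ell\}$. Integrating out these variables, and writing $x=\xi_0$ and $p_i=(\xi_i,\xi_{0i})$, we get
\[
 t(J_k,W)=\int\prod_{1\le i<\ell\le k}K(x,p_i,p_\ell)\,dx\,dp_1\cdots dp_k.
\]
So the hypothesis of Theorem~\ref{thm:diag} implies that
\begin{equation}\label{eq:noclique}
 \prod_{1\le i<\ell\le k}U(x,p_i,p_\ell)=0\qquad\text{for almost every }(x,p_1,\dots,p_k).
\end{equation}

We also need a continuity property. Let $x\in[0,1)$ and $q,p\in[0,1)^2$ be independent and uniform, and let $p'$ be uniform in the $j$-square containing $p$. Put
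\[
 \theta_j\coloneqq\Prb\bigl[U(x,q,p)\ne U(x,q,p')\bigr].
\]

\begin{lemma}\label{lem:cont}
We have $\theta_j\to0$ as $j\to\infty$.
\end{lemma}

\begin{proof}
Given $\eta>0$, choose $j_0$ and a function $U'$ on $[0,1)^5$ that is constant on products of $j_0$-intervals and satisfies $\|U-U'\|_1\le\eta$. For $j\ge j_0$, we always have $U'(x,q,p)=U'(x,q,p')$. Each of $(x,q,p)$ and $(x,q,p')$ is uniform in $[0,1)^5$. Hence $\theta_j=\E|U(x,q,p)-U(x,q,p')|\le2\eta$.
\end{proof}

\subsection{Building a clique from separated scales}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
Suppose that $d_j(W)\ge\varepsilon>0$ for infinitely many $j$, and let $M\coloneqq\lceil2k/\varepsilon\rceil$. By Lemma~\ref{lem:cont}, we can choose $j_1<\dots<j_M$ one after another so that
\begin{equation}\label{eq:scales}
 d_{j_i}(W)\ge\varepsilon\quad\text{for all }i,
 \qquad\text{and}\qquad
 4^{j_i}\theta_{j_\ell}\le\frac{\varepsilon}{2M^2}\quad\text{for all }i<\ell.
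\end{equation}
Choose $x$ and $p$ independently and uniformly. Given these, choose $p_1,\dots,p_M$ independently, with $p_i$ uniform in the $j_i$-square containing $p$.

Let $S\coloneqq\{i\colon U(x,p_i,p)=1\}$. Since $U\ge K$, each index $i$ belongs to $S$ with probability at least $d_{j_i}(W)\ge\varepsilon$. Therefore
\[
 \varepsilon M\le\E|S|\le k+M\,\Prb\bigl[|S|\ge k\bigr],
\]
which gives $\Prb[|S|\ge k]\ge\varepsilon/2$.

Now fix $i<\ell$. Conditionally on $(x,p,p_\ell)$, the point $p_i$ has density at most $4^{j_i}$ on $[0,1)^2$. Comparing it with an independent uniform point $q$, we obtain
\[
 \Prb\bigl[U(x,p_i,p)\ne U(x,p_i,p_\ell)\bigr]\le4^{j_i}\theta_{j_\ell}.
\]
By~\eqref{eq:scales}, the probability that this happens for some pair $i<\ell$ is at most $\varepsilon/4$.

Thus, with probability at least $\varepsilon/4$, we have $|S|\ge k$ and $U(x,p_i,p_\ell)=U(x,p_i,p)=1$ for all $i<\ell$ in $S$. It follows that there is a fixed $k$-set $T\subseteq\{1,\dots,M\}$ such that, with positive probability, $U(x,p_i,p_\ell)=1$ for all $i<\ell$ in $T$. The random vector $(x,(p_i)_{i\in T})$ has bounded density, so this contradicts~\eqref{eq:noclique}.
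\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The following proposition holds for every family. It shows that the diagonal density is the only possible source of quadratic slack.

\begin{proposition}\label{prop:latin}
Let $W$ be an extremal limit of $\cF$, and let $j\ge1$. For every $N$, there is an $\cF$-safe $3$-graph on $N$ vertices with at least
\[
 \pi(\cF)\frac{N^3}6-d_j(W)\frac{N^2}2-C_jN
\]
edges, where $C_j$ depends only on $j$.
\end{proposition}

\begin{proof}
Write $\alpha=\pi(\cF)$, $d=d_j(W)$ and $s=2^j$. Denote the $j$-intervals by $I_a$ for $a\in\mathbb Z_s$. We first treat a vertex set of size $n=s^2L$, where $L\ge1$.

Split the vertices into $sL$ \emph{groups} of size $s$. Give each group a \emph{type} in $\mathbb Z_s$, using every type exactly $L$ times. For each ordered pair $(P,Q)$ of distinct groups, choose a uniformly random bijection $\sigma_{PQ}\colon P\to\mathbb Z_s$, independently for all ordered pairs. Given these bijections, choose the coordinates of a labelling $\xi$ independently as follows.
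\begin{itemize}
\item If $x$ lies in a group of type $a$, then $\xi_x$ is uniform in $I_a$.
\item If $x\in P$ and $y\in Q$ with $P\ne Q$, then $\xi_{xy}$ is uniform in $I_c$, where $c=\sigma_{PQ}(x)+\sigma_{QP}(y)$.
\item If $x$ and $y$ lie in the same group, then $\xi_{xy}$ is uniform in $[0,1)$.
\end{itemize}
The law of $\xi$ is a finite mixture of uniform distributions on boxes. By Lemma~\ref{lem:sample}(ii), the $3$-graph $H(\xi)$ is almost surely $\cF$-safe.

\begin{claim}\label{cl:count}
We have $6\,\E|H(\xi)|\ge\alpha n^3-3dn^2-s^2n$.
\end{claim}

\begin{proof}
Since $W\le1$, the quantity $6|H(\xi)|$ is at least the sum of $W_{xyz}(\xi)$ over all ordered triples of distinct vertices. We compute the expectation of this sum.

Let $w(a,b,c)$ be the average of $W$ over $I_a\times I_b\times I_c\times[0,1)^3$. Let $w(a,b;c,c')$ be its average over $I_a\times I_b\times I_b\times I_c\times I_{c'}\times[0,1)$. By definition,
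\begin{equation}\label{eq:averages}
 \sum_{a,b,c}w(a,b,c)=s^3\alpha,\qquad
 \sum_{c,c'}w(a,b;c,c')=s^2w(a,b,b),\qquad
 \sum_{a,b,c}w(a,b;c,c)=s^3d.
\end{equation}

First let $P,Q,R$ be distinct groups, of types $a,b,c$. For $x\in P$, $y\in Q$ and $z\in R$, each of $\xi_{xy},\xi_{xz},\xi_{yz}$ is uniform in $[0,1)$. These three labels depend on disjoint sets of bijections, so they are independent of each other and of the vertex labels. Hence the triples in $P\times Q\times R$ contribute $s^3w(a,b,c)$ in expectation.

Next let $P\ne Q$ be groups of types $a$ and $b$. Take $x\in P$ and distinct $y,y'\in Q$. The indices of the intervals containing $\xi_{xy}$ and $\xi_{xy'}$ are
\[
 \sigma_{PQ}(x)+\sigma_{QP}(y)\qquad\text{and}\qquad\sigma_{PQ}(x)+\sigma_{QP}(y').
\]
They form a uniformly random ordered pair of \emph{distinct} elements of $\mathbb Z_s$. The label $\xi_{yy'}$ is uniform and independent of them. There are $s$ choices of $x$ and $s(s-1)$ choices of $(y,y')$. So, by~\eqref{eq:averages}, the triples of distinct vertices in $P\times Q\times Q$ contribute
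\[
 s\sum_{c\ne c'}w(a,b;c,c')=s^3w(a,b,b)-s\sum_cw(a,b;c,c).
\]
By the symmetry of $W$, the triples in $Q\times P\times Q$ and in $Q\times Q\times P$ contribute the same amount.

We discard the triples that lie inside a single group. Summing the main terms $s^3w(a,b,c)$ over all ordered triples of groups gives $s^3L^3\cdot s^3\alpha=\alpha n^3$. The $sL$ triples of the form $(P,P,P)$ account for at most $s^4L=s^2n$ of this. By~\eqref{eq:averages}, the subtracted terms add up to at most
\[
 3sL^2\sum_{a,b,c}w(a,b;c,c)=3s^4L^2d=3dn^2.
\]
This proves the claim.
\end{proof}

By Claim~\ref{cl:count}, some $\cF$-safe $3$-graph $H$ on $n$ vertices has at least $\alpha n^3/6-dn^2/2-s^2n/6$ edges.

Now let $N$ be arbitrary. We may assume that $N\ge s^2$, as smaller values are covered by enlarging $C_j$. Put $n=s^2\lfloor N/s^2\rfloor$ and take $H$ as above. Add $N-n<s^2$ copies of a vertex of maximum degree. The result is a blow-up of $H$, so it is $\cF$-safe. Its number of edges is at least
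\[
 |H|\Bigl(1+\frac{3(N-n)}n\Bigr)
 \ge\alpha\,\frac{n^3+3(N-n)n^2}6-\frac{dn^2}2-O_s(N).
\]
Since $N^3=n^3+3(N-n)n^2+O_s(N)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
Let $F\in\cF$ be semibipartite with parts $A$ and $B$, and put $k=|B|\ge2$. Then $F$ is contained in the blow-up of $J_k$ in which the vertex $0$ is replaced by $A$. Hence $J_k$ is not $\cF$-safe.

Let $W$ be an extremal limit of $\cF$. By Lemma~\ref{lem:sample}(i), we have $t(J_k,W)=0$. So $d_j(W)\to0$ by Theorem~\ref{thm:diag}. For each fixed $j$, Proposition~\ref{prop:latin} gives
\[
 \liminf_{N\to\infty}\frac{\ex(N,\cF)-\pi(\cF)N^3/6}{N^2}\ge-\frac{d_j(W)}2.
\]
Letting $j\to\infty$ proves~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The largest semibipartite $3$-graph on $n$ vertices has
\begin{equation}\label{eq:abb}
 \max_{0\le m\le n}m\binom{n-m}2=\frac49\cdot\frac{n^3}6-\frac{n^2}9+O(n)
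\end{equation}
edges. If $\pi(\cF)<4/9$, then for large $n$ this $3$-graph contains a member of $\cF$. That member is semibipartite, so Theorem~\ref{thm:semi} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

\begin{proof}[Proof of part~(i)]
Let $\pi(\cF)=4/9$. If $\cF$ has a semibipartite member, then Theorem~\ref{thm:semi} gives more than is claimed. Otherwise all semibipartite $3$-graphs are $\cF$-free, and~\eqref{eq:abb} gives the bound. If $\cF$ consists of all $3$-graphs that are not semibipartite, then $\ex(n,\cF)$ is exactly the quantity in~\eqref{eq:abb}.
\end{proof}

For part~(ii), we attach a small semibipartite piece to a construction of prescribed density. The prescribed densities come from the following result.

\begin{theorem}[Li--Liu~\cite{LL}]\label{thm:LL}
Every $\beta\in[4/9,1)$ is the Tur\'an density of some family of $3$-graphs.
\end{theorem}

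For $\delta,\beta\in[0,1]$, define
\[
 f(a_1,a_2,b)\coloneqq3a_1a_2^2+3\delta(a_1+a_2)b^2+\beta b^3.
\]
Let $\Phi_\delta(\beta)$ be the maximum of $f$ over non-negative $a_1,a_2,b$ with sum $1$. This is a continuous function of $\beta$, and $\Phi_\delta(\beta)\ge\beta$.

\begin{lemma}\label{lem:attach}
Let $\delta=1-1/q$, where $q\in\{2,3,4,\infty\}$. If $4/9\le\beta<\delta$, then $\Phi_\delta(\beta)$ is the Tur\'an density of a family $\cF$ that satisfies $\ex(n,\cF)\le\Phi_\delta(\beta)n^3/6-cn^2$ for some $c>0$ and all large $n$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:LL}, there is a family $\cF_0$ with $\pi(\cF_0)=\beta$. Consider the following construction on three disjoint, possibly empty, sets $A_1,A_2,B$. Partition $B$ into at most $q$ classes, with no restriction if $q=\infty$. Take as edges
\begin{itemize}
\item all triples with one vertex in $A_1$ and two in $A_2$;
\item all triples with one vertex in $A_1\cup A_2$ and two vertices from different classes of $B$;
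\item the edges of an arbitrary $\cF_0$-safe $3$-graph on $B$.
\end{itemize}
An induced subgraph of such a construction is again such a construction. Let $\cF$ consist of all $3$-graphs that are not contained in any of them. Then $\ex(n,\cF)$ is the largest size of a construction on $n$ vertices.

Suppose that the three sets have sizes $a_1n$, $a_2n$ and $bn$. At most $\delta|B|^2/2$ pairs join different classes of $B$. Together with~\eqref{eq:safe}, this shows that the number of edges is at most
\begin{equation}\label{eq:upper}
 f(a_1,a_2,b)\frac{n^3}6-a_1a_2\frac{n^2}2.
\end{equation}
Conversely, use classes of almost equal size, or singletons if $q=\infty$. On $B$, place the $\cF_0$-safe $3$-graph given by Proposition~\ref{prop:latin}. This gives $f(a_1,a_2,b)n^3/6-O(n^2)$ edges. Hence $\pi(\cF)=\Phi_\delta(\beta)$.

The derivative of $f(a,0,1-a)$ at $a=0$ is $3(\delta-\beta)>0$. So every maximizer of $f$ has $a_1+a_2>0$. For a fixed positive value of $a_1+a_2$, the function $f$ is maximized only when $a_2=2a_1$. Thus $a_1a_2>0$ at every maximizer.

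By compactness, there is $\gamma>0$ such that at every point of the simplex either $a_1a_2\ge\gamma$ or $f\le\Phi_\delta(\beta)-\gamma$. In both cases, \eqref{eq:upper} is at most $\Phi_\delta(\beta)n^3/6-\gamma n^2/2$ for $n\ge3$.
\end{proof}

\begin{proof}[Proof of part~(ii)]
Write $a=a_1+a_2=1-b$. We have $3a_1a_2^2\le\frac49a^3$ and $a^3+b^3=1-3ab$. So, for $\delta>4/9$,
\[
 \Phi_\delta(4/9)\le\frac49+\max_{0\le b\le1}3\delta\,b(1-b)\Bigl(b-\frac4{9\delta}\Bigr)
 \le\frac49+\frac3{4\delta}\Bigl(\delta-\frac49\Bigr)^2.
\]
In the last step we used $b\le1$ and applied AM--GM to the other two factors. For $\delta=\frac12,\frac23,\frac34,1$, the right-hand side equals, respectively,
\[
 \frac49+\frac1{216},\qquad\frac12,\qquad\frac{697}{1296}<\frac23,\qquad\frac{73}{108}<\frac34.
\]
Hence every $\alpha\in[4/9+1/216,1)$ satisfies $\Phi_\delta(4/9)\le\alpha<\delta$ for one of these four values of $\delta$. Since $\Phi_\delta(\alpha)\ge\alpha$, there is $\beta\in[4/9,\alpha]$ with $\Phi_\delta(\beta)=\alpha$. As $\beta<\delta$, Lemma~\ref{lem:attach} applies.
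\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Our proof gives no rate for the error term in~\eqref{eq:main}. The error can be linear in $n$. Indeed, let $\cF$ consist of the $3$-graphs that are not contained in the set of cyclic triangles of any tournament. Then $\pi(\cF)=1/4$ and $\ex(n,\cF)\le(n^3-n)/24$. Theorem~\ref{thm:main} does not exclude non-jumps that are built on a smaller deficit of this kind. It would be interesting to know whether $\ex(n,K_4^-)\ge\pi(K_4^-)n^3/6-O(n^{2-c})$ for some $c>0$.

For $r$-graphs, a finite pattern with an edge type that uses some part twice has density at least $2r!/r^r$. One might expect this value to play the role of $4/9$ in general. This is already false for $r=4$, where $2r!/r^r=3/16=96/512$.

\begin{proposition}\label{prop:four}
There is a family $\cF$ of $4$-graphs with $\pi(\cF)=81/512$ such that, for every $n$,
\[
 \ex(n,\cF)\le\frac{81}{512}\cdot\frac{n^4}{24}-\frac{n^3}{6400}.
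\]
\end{proposition}

The construction, given in the Appendix, is based on a random bipartite graph, and the link of every pair of vertices in it is bipartite. So for $4$-graphs a random construction can have a second-order deficit without any large cliques in its links. Theorem~\ref{thm:semi} says that this cannot happen for $3$-graphs. We do not know the threshold for any $r\ge4$.

\appendix
\section*{Auxiliary proofs}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Let $G_n$ be a sequence of $\cF$-free $3$-graphs converging to $W$.

For~(i), suppose that $H'$ is obtained from $H$ by duplicating one vertex. Condition on the images of the other vertices and apply the Cauchy--Schwarz inequality. This gives $t(H',G_n)\ge t(H,G_n)^2$. Every blow-up $H^*$ of $H$ arises by finitely many duplications. So if $t(H,W)>0$, then $t(H^*,G_n)$ is bounded away from zero for large $n$. A random map $V(H^*)\to V(G_n)$ is injective with probability tending to $1$. Hence $G_n$ contains $H^*$ for large $n$, and therefore $H^*$ is $\cF$-free.

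For~(ii), let $H$ be a $3$-graph on the given set that is not $\cF$-safe. By~(i), we have $t(H,W)=0$. So the labellings $\xi$ with $\prod_{ijk\in H}W_{ijk}(\xi)>0$ form a Lebesgue null set. This set contains every $\xi$ with $H(\xi)=H$. There are only finitely many choices of $H$, so the claim follows from absolute continuity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
Let $\Gamma$ be a bipartite graph with parts $A$ and $B$. Let $H_\Gamma$ be the $4$-graph whose edges are the sets that have two vertices in each part and span exactly three edges of $\Gamma$. Let $\cF$ consist of all $4$-graphs that are not contained in any $H_\Gamma$. Then $\ex(n,\cF)$ is the maximum of $|H_\Gamma|$ over all $\Gamma$ on $n$ vertices.

Take parts of almost equal size, and include each pair in $\Gamma$ independently with probability $3/4$. The expected value of $|H_\Gamma|$ is
\[
 (1+o(1))\,\frac{n^4}{64}\cdot4\cdot\Bigl(\frac34\Bigr)^3\cdot\frac14
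 =(1+o(1))\,\frac{81}{512}\cdot\frac{n^4}{24}.
\]

For the upper bound, we may assume that both parts are non-empty. Put $m=|A||B|\le n^2/4$, and let $M$ be the biadjacency matrix of $\Gamma$. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $M/\sqrt m$, and put
\[
 e\coloneqq\frac{|\Gamma|}m=\sum_i\sigma_i^2,
 \qquad
 P\coloneqq\frac{\mathbf 1^TMM^TM\mathbf 1}{m^2}.
\]

The edges of $H_\Gamma$ correspond bijectively to the walks $a,b,a',b'$ in $\Gamma$ with $a\in A$ and $ab'\notin\Gamma$. Here the last condition forces $a\ne a'$ and $b\ne b'$. Thus
\[
 |H_\Gamma|=\mathbf 1^TMM^TM\mathbf 1-\tr\bigl((MM^T)^2\bigr)=m^2\Bigl(P-\sum_i\sigma_i^4\Bigr).
\]
The operator norm gives $P\le\sigma_1^3$, and so $P-\sigma_1^4\le\sigma_1^3(1-\sigma_1)\le27/256$. A walk of length three is determined by its first and last edges, so also $P\le e^2$.

Suppose that $P-\sigma_1^4\ge1/10$. Then $e^2-\sigma_1^4\ge1/10$. Since $\sigma_1^2\le e\le1$, it follows that $\sum_{i\ge2}\sigma_i^2=e-\sigma_1^2\ge1/20$. By the Cauchy--Schwarz inequality, $\sum_{i\ge2}\sigma_i^4\ge1/(400n)$. Therefore
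\[
 P-\sum_i\sigma_i^4\le\frac{27}{256}-\frac1{400n}.
\]
The same inequality holds if $P-\sigma_1^4<1/10$, because $1/10<27/256-1/400$. Multiplying by $m^2\le n^4/16$ gives
\[
 |H_\Gamma|\le\frac{27n^4}{4096}-\frac{n^3}{6400}=\frac{81}{512}\cdot\frac{n^4}{24}-\frac{n^3}{6400}.
\]
Together with the random construction, this also shows that $\pi(\cF)=81/512$.
\end{proof}

\end{document}
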